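\documentclass[12pt,a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsfonts,amsthm}

\def\CA{{\mathcal A}}
\def\CB{{\mathcal B}}
\def\CL{{\mathcal L}}
\def\CO{{\mathcal O}}
\def\mF{{\mathbb F}}
\def\mG{{\mathbb G}}
\def\mN{{\mathbb N}}
\def\mZ{{\mathbb Z}}
\def\perf{{\rm perf}}
\def\an{{\rm an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\title{Logarithmic differentials and the purely inseparable points of an abelian variety over a function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an ordinary abelian variety over a one-variable function field $K$ with algebraically closed field of constants of characteristic $p>0$. A theorem of D.~R\"ossler asserts that $A(K^\perf)$ is finitely generated if $A$ has good reduction of $p$-rank $0$ at some place. We give a short elementary proof, which consists in counting the zeros and poles of one differential $da/a$ on a curve. It uses no moduli space, no compactification, no semistable reduction and no semistable sheaves. We also give short proofs of the two results on the Hodge bundle from which the theorem was first deduced.
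\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $K$ is the function field of a smooth, proper and connected $k$-curve $S$ of genus $\gamma$. Inside an algebraic closure $\bar K$, we write $K^{p^{-n}}$ for the field of $p^n$-th roots of the elements of $K$, and $K^\perf$ for the union of these fields.

We consider an abelian variety $A$ of dimension $g\geqslant 1$ over $K$, together with a smooth commutative group scheme $\pi:\CA\to S$ with generic fibre $A$, for example the N\'eron model. The Hodge bundle $\omega$ is the restriction of $\Omega^1_{\CA/S}$ to the zero section.

Our main purpose is to give a simple proof of the following theorem of R\"ossler (see \cite[Cor.~1.3]{R1}; we use the numbering of the arXiv version).

\begin{theor}\label{main}
Let $A$ be ordinary, and assume that the fibre of $\CA$ at some closed point $s\in S$ is an abelian variety of $p$-rank $0$. Then $A(K^\perf)$ is finitely generated. In particular,
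\begin{itemize}
\item[\rm (a)] $A(K^\perf)=A(K^{p^{-\ell}})$ for some $\ell\in\mN$;
\item[\rm (b)] $A(K^\perf)/\Tr_{K|k}(A)(k)$ is finitely generated.
\end{itemize}
\end{theor}

Here $\Tr_{K|k}(A)$ is Chow's trace, an abelian variety over $k$ whose base change to $K$ maps to $A$ with finite kernel. The Lang--N\'eron theorem says that $A(K)/\Tr_{K|k}(A)(k)$ is finitely generated; see \cite{Conrad} for both facts. Apart from this theorem, our proof uses only textbook properties of abelian varieties and abelian schemes, as in \cite{Mumford} and \cite{BLR}.

The argument runs as follows. After a finite extension of $K$, the regular $1$-forms on $A$ have a basis consisting of forms $df/f$, because $A$ is ordinary. These forms vanish along $\CA_s$, because an abelian variety of $p$-rank $0$ has no non-zero regular form of this shape. We pull them back along a purely inseparable point of degree $p^n>1$ and obtain a non-zero differential $da/a$ on a curve of genus $\gamma$. It has a zero of order at least $p^n$ above $s$. Its poles lie above the bad fibres, and they are simple, like all the poles of a logarithmic derivative. Hence
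$$
p^n\leqslant 2\gamma-2+\#\{\text{bad fibres}\}.
$$

In \cite{R1}, Theorem \ref{main} is derived from the next two statements. We do not need them for that purpose, but we shall reprove them too. For a vector bundle $V\neq 0$ on $S$, let $\mu_{\min}(V)$ be the least slope $\deg(W)/\rk(W)$ of a non-zero locally free quotient $W$ of $V$. If $F_S$ denotes the absolute Frobenius, the sequence $\mu_{\min}(F_S^{\ell,*}V)/p^\ell$ is non-increasing, and we call its limit $\bar\mu_{\min}(V)$.

\begin{theor}\label{pos}
Let $A$ be ordinary. Then
\begin{itemize}
\item[\rm (a)] $\bar\mu_{\min}(\omega)\geqslant 0$;
\item[\rm (b)] this inequality is strict if some closed fibre $\CA_s$ is an abelian variety of $p$-rank $0$.
\end{itemize}
\end{theor}

\begin{theor}\label{amp}
If $\CA$ is semiabelian and $\omega$ is ample, then $A(K^\perf)=A(K^{p^{-\ell}})$ for some $\ell\in\mN$.
\end{theor}

Semiabelian means that all the fibres are extensions of abelian varieties by tori. Ample means, as in \cite{Hartshorne}, that for every coherent sheaf $\mathcal F$ the sheaf $\Sym^m(\omega)\otimes\mathcal F$ is globally generated when $m$ is large. Theorem \ref{pos} is \cite[Th.~1.2]{R1}. Theorem \ref{amp} is \cite[Th.~1.1]{R1}, without the principal polarization assumed there. Its proof below rests on one further classical result, Raynaud's uniformization over a complete discretely valued field, which is used nowhere else in this text.

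Let us compare this with earlier work. The idea of bounding the degree of a purely inseparable point by pulling back differentials is due to M.~Kim \cite{Kim}, and R\"ossler carried it over to abelian varieties. The difficulty is to control the poles at the bad fibres. In \cite{R1} this is done by passing, via Zarhin's trick, semiabelian reduction and a level structure, to the Faltings--Chai compactification of the universal abelian scheme \cite{FC}. The required positivity is then obtained from Langer's theorem on strongly semistable sheaves \cite{Langer}. The later versions of the pole estimate in \cite{R2}, \cite{R3} and \cite{Yuan} also rely on this compactification. A different approach, based on overconvergent $F$-isocrystals, led Ambrosi \cite{Ambrosi} to a criterion for finite generation when the constants are algebraic over $\mF_p$. The case of elliptic curves was first settled by Ghioca \cite{Ghioca}.

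The differentials $da/a$ are a classical tool in the Frobenius descent on elliptic curves; see Voloch \cite{Voloch} and Ulmer \cite{Ulmer}. In particular, Ulmer's local conditions at supersingular places are a forerunner, for $g=1$, of the vanishing used here. Our contribution is the observation that the forms $df/f$ give both the pole estimate and the positivity in any dimension, with no information about the bad fibres.

\section{Proofs of \ref{main}, \ref{pos} \& \ref{amp}}

Passing to the identity component of $\CA$ affects neither $\omega$ nor our hypotheses, so we assume that $\CA$ has connected fibres. Let $E$ be the finite set of closed points of $S$ where the fibre is not an abelian variety. Over $S\setminus E$, the group scheme $\CA$ is an abelian scheme.

For a closed point $v\in S$, we denote by $\CO_v$ the local ring, by $t_v$ a uniformizer and by $\omega_v$ the stalk of $\omega$. We have $\Omega^1_{\CA/S}=\pi^*\omega$ (see \cite[4.2]{BLR}), so $\omega_v$ is an $\CO_v$-lattice in the $K$-vector space $\omega_K=H^0(A,\Omega^1_{A/K})$.

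\subsection{Proof of Theorem \ref{main}}

Let $B$ be an abelian variety over a field $M$ of characteristic $p$. We call a differential form on $B$ over $M$ {\it logarithmic} if it equals $df/f$ for some $f\in M(B)^*$ whose divisor is of the form $pD$. If $h$ is an equation for $D$ near a point $x\in B$, then $u:=f/h^p$ is a unit at $x$ and $df/f=du/u$. In particular, logarithmic forms are regular.

The first lemma goes back to Cartier and Serre (see \cite{Serre}). We include a proof.

\begin{lemma}\label{span}
Suppose that $M$ is algebraically closed and that $B$ has $p$-rank $r$.
\begin{itemize}
\item[\rm (a)] If $f\in M(B)^*$ and $df/f$ is regular, then $df/f$ is logarithmic.
\item[\rm (b)] The logarithmic forms on $B$ span an $M$-vector space of dimension $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At the generic point of a prime divisor, write $f=z^mu$ with $z$ a uniformizer and $u$ a unit. The divisor is generically smooth, so $dz$ does not vanish at that point. Hence $df/f=m\,dz/z+du/u$ has a pole there unless $p$ divides $m$.

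(b) Consider the group of the functions $f$ whose divisor is divisible by $p$. It maps onto the group of logarithmic forms by $f\mapsto df/f$, and onto $\Pic(B)[p]$ by $f\mapsto[\frac1p\dv(f)]$. Both maps have kernel $(M(B)^*)^p$. The N\'eron--Severi group of $B$ is torsion free and $B^\vee$ is isogenous to $B$, so $\Pic(B)[p]=B^\vee(M)[p]\simeq(\mZ/p\mZ)^r$. The logarithmic forms thus have an $\mF_p$-basis $\eta_1,\dots,\eta_r$. We must check that it is linearly independent over $M$.

Let $\eta=df/f$ be logarithmic and let $\partial$ be an invariant vector field on $B$; then $\partial^p$ is one too. The function $c:=\eta(\partial)$ is regular, hence constant. From $\partial f=cf$ we get $\partial^pf=c^pf$, that is,
$$
\eta(\partial^p)=\eta(\partial)^p.
$$
Suppose that $\sum a_i\eta_i=0$ is a non-trivial relation with as few terms as possible, scaled so that one coefficient is $1$. Evaluating it on all the $\partial^p$ and extracting $p$-th roots, we find $\sum a_i^{1/p}\eta_i=0$. The difference of the two relations has fewer terms, so it is trivial. Thus all the $a_i$ lie in $\mF_p$, a contradiction.
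\end{proof}

\begin{lemma}\label{vanish}
Let $\eta$ be a logarithmic form on $A$ and let $v\in S$ be a closed point. Then $\eta\in\omega_v$. If $\CA_v$ is an abelian variety of $p$-rank $0$, then $\eta\in t_v\omega_v$.
\end{lemma}

\begin{proof}
Write $\eta=df/f$ and let $\xi$ be the generic point of $\CA_v$. By smoothness, $\CO_{\CA,\xi}$ is a discrete valuation ring with uniformizer $t_v$. Differentials are taken over $K$, so multiplying $f$ by a power of $t_v$ does not change $\eta$. We may therefore take $f$ to be a unit at $\xi$, which shows that $\eta$ is regular at $\xi$. A basis of $\omega_v$ is also a basis of $\Omega^1_{\CA/S}$ at $\xi$. The coordinates of $\eta$ in this basis thus lie in $K\cap\CO_{\CA,\xi}=\CO_v$, and $\eta\in\omega_v$.

The restriction of $\eta$ to $\CA_v$ is then a regular form, equal to $d\bar f/\bar f$, where $\bar f\in k(\CA_v)^*$ is the residue class of $f$. If $\CA_v$ is an abelian variety of $p$-rank $0$, this form is zero by Lemma \ref{span}. This means that $\eta\in t_v\omega_v$.
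\end{proof}

Next, let $P\in A(K^\perf)\setminus A(K)$. Its field of definition $L$ has degree $p^n$ over $K$, for some $n\geqslant 1$. It is contained in $K^{p^{-n}}$, which also has degree $p^n$, so $L=K^{p^{-n}}$. Let $\rho:T\to S$ be the normalization of $S$ in $L$. The $p^n$-th power map is an isomorphism from $L$ to $K$ sending $k$ onto $k$. Hence $T$ is a smooth proper curve of genus $\gamma$, and above each closed point $v\in S$ there is a single point $v'\in T$, with
$$
\ord_{v'}(t_v)=p^n.
$$
Functions on $S$ become $p$-th powers on $T$, so $\Omega^1_{T/S}=\Omega^1_{T/k}$. Pulling back along $P:\Spec L\to A$ therefore gives a $K$-linear map
$$
P^*:\omega_K\longrightarrow\Omega^1_{L/K}=\Omega^1_{L/k}
$$
with values in the rational differentials on $T$. This is the map studied in \cite{R1}.

\begin{lemma}\label{pull}
\begin{itemize}
\item[\rm (a)] The map $P^*$ is not zero.
\item[\rm (b)] If $v\notin E$ and $\eta\in\omega_v$, then $P^*\eta$ is regular at $v'$.
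\item[\rm (c)] If $\eta$ is logarithmic, then $P^*\eta$ has at most simple poles on $T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the choice of $L$, the morphism $P$ is a closed immersion, so $P^*\Omega^1_{A/K}=\omega_K\otimes_KL$ surjects onto $\Omega^1_{L/K}\neq 0$.

(b) Since $\CA$ is proper over $\CO_v$, the point $P$ extends to an $S$-morphism $\Spec\CO_{T,v'}\to\CA$. The pull-back of $\eta$ by this morphism lies in the stalk of $\Omega^1_{T/S}=\Omega^1_{T/k}$ at $v'$.

(c) Write $\eta=du/u$, where $u$ is a unit at the image of $P$. Then $P^*\eta=da/a$ with $a:=u(P)\in L^*$.
\end{proof}

{\bf Proof} (of Theorem \ref{main}). We are free to replace $K$ by a finite extension, $S$ by its normalization in that extension and $\CA$ by its pull-back: the hypotheses persist, and $A(K^\perf)$ can only grow. Since $A$ is ordinary, Lemma \ref{span} provides a basis of $H^0(A_{\bar K},\Omega^1)$ consisting of logarithmic forms. The finitely many functions and divisors involved are defined over a finite extension of $K$. We may thus assume that $\omega_K$ has a basis of logarithmic forms.

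Let $P\in A(K^\perf)$ have degree $p^n>1$. By Lemma \ref{pull}\,(a), there is a logarithmic form $\eta$ with $P^*\eta\neq 0$. Lemmas \ref{vanish} and \ref{pull} give
$$
\ord_{v'}(P^*\eta)\geqslant
\begin{cases}
p^n&\text{if }v=s,\\
-1&\text{if }v\in E,\\
0&\text{otherwise.}
\end{cases}
$$
For the first line, note that $s\notin E$ and that $P^*\eta=t_s\cdot P^*(\eta/t_s)$ with $\eta/t_s\in\omega_s$. The divisor of $P^*\eta$ has degree $2\gamma-2$, so
$$
p^n\leqslant 2\gamma-2+\#E.
$$
This bound does not depend on $P$. Hence $A(K^\perf)=A(K_1)$, where $K_1=K^{p^{-\ell}}$ for some $\ell$.

By the Lang--N\'eron theorem, it only remains to see that $B:=\Tr_{K_1|k}(A_{K_1})$ is zero. By Poincar\'e reducibility, there are homomorphisms $B_{K_1}\to A_{K_1}\to B_{K_1}$ whose composition is multiplication by a non-zero integer. They extend to homomorphisms of abelian schemes over the local ring of $K_1$ above $s$ (see \cite[1.2, Prop.~8]{BLR}). So $B_{K_1}$ is an isogeny factor of $A_{K_1}$, and $B$ is an isogeny factor of $\CA_s$. Thus $B$ is both ordinary and of $p$-rank $0$, which forces $B=0$.\qed

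\subsection{Proof of Theorem \ref{pos}}

Here $A$ is assumed to be ordinary. As above, choose a finite covering $h:S'\to S$ by a smooth connected curve, over whose function field the regular forms on $A$ have a basis of logarithmic forms. Let $Z$ be the zero divisor on $S'$ in case (a), and a point above $s$ in case (b). By Lemma \ref{vanish}, applied to $\CA\times_SS'$, the basis defines a generically surjective map
$$
\CO_{S'}(Z)^{\oplus g}\to h^*\omega.
$$
Let $W$ be a locally free quotient of $F_S^{\ell,*}\omega$ of rank $r\geqslant 1$. Pulling back by $F_{S'}^\ell$, we get a generically surjective map $\CO_{S'}(p^\ell Z)^{\oplus g}\to h^*W$. Its restriction to a suitable set of $r$ summands has non-zero determinant, whence
$$
\deg(h)\deg(W)\geqslant r\,p^\ell\deg(Z).
$$
It follows that $\bar\mu_{\min}(\omega)\geqslant\deg(Z)/\deg(h)$. This proves both (a) and (b).\qed

\subsection{Proof of Theorem \ref{amp}}

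We now assume that $\CA$ is semiabelian and that $\omega$ is ample. As $A$ need not be ordinary, it may have too few logarithmic forms. At a bad fibre, their role will be played by the forms $dx/x$ on a torus.

Let $v\in E$, let $R$ be the completion of $\CO_v$ and let $M$ be its fraction field. Raynaud's uniformization theorem (see \cite{Raynaud} and \cite[\S1]{BL}) provides an extension of commutative $R$-group schemes
$$
0\to\mG_m^r\to G\to\CB\to 0,
$$
where $\CB$ is an abelian scheme, and a homomorphism of rigid analytic groups $q:G_M^\an\to A_M^\an$, such that
\begin{itemize}
\item[(1)] $q$ extends an isomorphism between the formal completions of $G$ and $\CA_R$ along their closed fibres;
\item[(2)] $q$ identifies $A_M^\an$ with the quotient of $G_M^\an$ by a lattice $\mZ^r\subseteq G(M)$.
\end{itemize}
The torus and the lattice are split because $k$ is algebraically closed. By (1), $q^*$ sends the elements of $\omega_v$ to invariant forms on $G$ that are defined over $R$. By (2), the map $G(N)\to A(N)$ is onto for every finite extension $N|M$, since a $\mZ^r$-torsor over a field is trivial.

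We use this to obtain the estimate of \cite[Lemma 2.1]{R1} without a compactification. Let $P\in A(K^\perf)$ have degree $p^n>1$, and keep the notation introduced before Lemma \ref{pull}.

\begin{lemma}\label{toric}
If $v\in E$ and $\eta\in\omega_v$, then $\ord_{v'}(P^*\eta)\geqslant -1$.
\end{lemma}

\begin{proof}
The completion of $L$ at $v'$ is $N=L\otimes_KM$. Write its valuation ring as $\CO_N=k[[z]]$. We may compute the order of $P^*\eta$ in $\Omega^1_{L/K}\otimes_LN=\Omega^1_{N/M}=N\,dz$.

Lift $P$ to $Q\in G(N)$. The image of $Q$ in $\CB(N)=\CB(\CO_N)$ lifts to a point $Q_0\in G(\CO_N)$, because $\mG_m^r$-torsors over $\CO_N$ are trivial. Thus $Q=Q_0+x$ with $x=(x_1,\dots,x_r)\in\mG_m^r(N)$. The form $\theta:=q^*\eta$ is invariant and defined over $R$, so
$$
P^*\eta=Q^*\theta=Q_0^*\theta+x^*\theta=Q_0^*\theta+\sum_{i=1}^rc_i\,\frac{dx_i}{x_i}
$$
for some $c_i\in R$. The first term lies in $\Omega^1_{\CO_N/R}=\CO_N\,dz$, and the others have at most simple poles.
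\end{proof}

{\bf Proof} (of Theorem \ref{amp}). Fix a closed point $y\in S$. Since $\omega$ is ample, there is an $m\geqslant 1$ such that $\Sym^m(\omega)(-y)$ is globally generated. For $P$ as above, put $\CL:=\Omega^1_{T/k}(\sum_{v\in E}v')$. By Lemma \ref{pull}\,(a),\,(b) and Lemma \ref{toric}, the map $P^*$ extends to a non-zero morphism $\rho^*\omega\to\CL$. Its $m$-th symmetric power gives a non-zero morphism
$$
\rho^*\big(\Sym^m(\omega)(-y)\big)\to\CL^{\otimes m}(-p^ny').
$$
The source is globally generated, so the target has a non-zero section, and its degree is non-negative. In other words,
$$
p^n\leqslant m\,(2\gamma-2+\#E).
$$
The degrees of the points of $A(K^\perf)$ are therefore bounded, which is the assertion.\qed

\end{document}
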